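\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipn}[2]{\langle #1,#2\rangle_n}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\one}{\mathbf{1}}

\title{Attributed Network Alignment:\\ A Sharp Threshold for Stable Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
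\maketitle

\begin{abstract}
Maximum likelihood alignment of two attributed networks is a quadratic assignment problem.
We determine how well it can be solved by stable algorithms, a class that contains rounded
polynomials of degree $o(n\log n)$. In the featured correlated Gaussian Wigner model at the
critical scale, we find an explicit value $\ALG$ that a stable polynomial-time algorithm
attains and that no stable algorithm exceeds, unless it has already found a positive fraction
of the hidden matching. This value is strictly below the optimum, and the amount of stability
we assume cannot be weakened. For two independent Erd\H{o}s--R\'enyi graphs, we show that the
constant $2\sqrt2/3$, which Du, Gong and Huang proved to be the limit of online algorithms,
bounds all stable algorithms throughout the dense regime. The proof shows that every alignment
above the threshold contains a core, and that a core cannot follow the input as the input is
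gradually resampled.
\end{abstract}

\noindent\textbf{Keywords:} graph alignment, quadratic assignment, algorithmic threshold,
low-degree polynomials, attributed network

\tableofcontents

\section{Introduction}

To align two networks is to decide which vertex of one corresponds to which vertex of the other.
The task arises when protein interaction networks are compared across species~\cite{SXB}, and
when an anonymized social network is linked to a public one~\cite{NS}. In such applications both
the edges and the vertices carry information. Huang, Tian and Yang~\cite{HTY} proposed the
following model for this situation.

\begin{definition}[Featured correlated Gaussian Wigner model]
The graph $G_1$ on $[n]$ has independent standard normal edge weights $A_{uv}$ and independent
features $x_u\sim\mathcal N(0,I_d)$. Let $\pi^*$ be a uniform permutation of $[n]$. The graph
$G_2$ has edge weights and features
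\[
B_{\pi^*(u)\pi^*(v)}=\rho A_{uv}+\sqrt{1-\rho^2}\,Z_{\pi^*(u)\pi^*(v)},\qquad
y_{\pi^*(u)}=r x_u+\sqrt{1-r^2}\,z_{\pi^*(u)},
\]
where the \emph{noise} $\xi=(Z,z)$ is a standard Gaussian vector independent of $(G_1,\pi^*)$.
\end{definition}

Put $\varphi(t)=t/(1-t^2)$. We work at the scale of the statistical transitions
of~\cite{HTY,YG}:
\begin{equation}\label{eq:scale}
n\varphi(\rho)^2=\alpha\log n,\qquad d\varphi(r)^2=\beta\log n,\qquad d/\log n\to\infty,
\end{equation}
with constants $\alpha>0$ and $\beta\ge0$. A \emph{matching} is a set
$\sigma\subset[n]\times[n]$ of \emph{pairs} with distinct first coordinates and distinct second
coordinates. It need not be perfect, and a permutation is identified with its graph. The
\emph{score} of $\sigma$ is
\[
H(\sigma)=\frac1{n\log n}\Bigg(\varphi(\rho)\sum_{\{(u,a),(v,b)\}\subset\sigma}A_{uv}B_{ab}
+\varphi(r)\sum_{(u,a)\in\sigma}\ip{x_u}{y_a}\Bigg).
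\]
For permutations, $n\log n\cdot H$ is the log-likelihood up to an additive constant. Maximizing
$H$ is statistically optimal, but it is a quadratic assignment problem. It is therefore replaced
in practice by heuristics such as the QPAlign method of~\cite{HTY}, and that paper leaves the
computational limits of the model open. We ask how large a score an algorithm can reach, and
answer this for the following class.

For $s>0$ let $\xi_s=e^{-s}\xi+\sqrt{1-e^{-2s}}\,\xi'$, where $\xi'$ is an independent copy of
$\xi$. Let $G_2^s$ be built from $(G_1,\pi^*,\xi_s)$ in the way that $G_2$ is built from
$(G_1,\pi^*,\xi)$.

\begin{definition}[Stable algorithm]\label{def:stable}
An algorithm $\cA$ maps $(G_1,G_2)$ and an independent seed $\omega$ to a matching. It is
\emph{stable} if, for some sequence $s=s_n$ with $s\,n\log n\to\infty$,
\begin{equation}\label{eq:stable}
\E\,\big|\cA(G_1,G_2,\omega)\sd\cA(G_1,G_2^s,\omega)\big|=o(n).
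\end{equation}
\end{definition}

There is no restriction on running time, or on how $\cA$ depends on $G_1$. The main examples are
low-degree polynomials. To \emph{round} a matrix $F\in\mathbb R^{n\times n}$, draw a cutoff
uniformly from $[\frac14,\frac34]$, select the entries above it, and keep those selected entries
that are alone in their row and in their column.

\begin{lemma}\label{lem:lowdeg}
Suppose that, for each $(G_1,\omega)$, the entries of $F(G_1,G_2,\omega)$ are polynomials of
degree at most $D$ in the weights and features of $G_2$. If $\E\|F\|_F^2\le\Lambda n$ with
$D,\Lambda\ge1$ and $D\Lambda^2=o(n\log n)$, then the rounding of $F$ is a stable algorithm.
\end{lemma}

\subsection{Main Results}

Write $\mu(R)=|R|/n$ for a set $R$ of pairs, so that $\mu(\sigma\cap\pi^*)$ is the overlap of
$\sigma$ with the truth. Define
\[
\theta(q)=\sqrt{2(\alpha q+\beta)},\qquad \psi(q)=\frac{\alpha q^2}2+\beta q,\qquad
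\ALG=\int_0^1\theta(q)\,dq=\frac{2\sqrt2}{3\alpha}\Big((\alpha+\beta)^{3/2}-\beta^{3/2}\Big).
\]
``With high probability'' means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}[Algorithmic threshold]\label{thm:main}
Assume~\eqref{eq:scale} and fix $\epsilon>0$. There is a stable polynomial-time algorithm whose
output is a permutation $\hat\pi$ with $H(\hat\pi)\ge\ALG-\epsilon$ with high probability.

Conversely, the output $\hat\sigma$ of every stable algorithm satisfies, with high probability,
\[
H(\hat\sigma)\le\ALG+\psi\big(\mu(\hat\sigma\cap\pi^*)\big)+\epsilon .
\]
\end{theorem}

The term $\psi$ is the signal carried by the correctly matched pairs. Thus a stable algorithm can
improve on $\ALG$ only by matching a positive fraction of the vertices correctly. The converse
is strong: the probability of beating the bound tends to zero. The next theorem shows that $\ALG$
is strictly suboptimal, and that Definition~\ref{def:stable} is as broad as it can be.

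\begin{theorem}[Gap to the optimum]\label{thm:gap}
Assume~\eqref{eq:scale} and fix $\epsilon>0$.
\begin{enumerate}
\item With high probability $\max_\pi H(\pi)\ge\sqrt{\alpha+2\beta}-\epsilon$. Moreover
$\sqrt{\alpha+2\beta}>\ALG$.
\item If $\alpha+2\beta<4$, every stable algorithm has $H(\hat\sigma)\le\ALG+\epsilon$ with high
probability.
\item If $s\,n\log n\to0$, there is an exponential-time algorithm that
satisfies~\eqref{eq:stable} and has score at least $\max_\pi H(\pi)-\epsilon$ with high
probability.
\end{enumerate}
\end{theorem}

Both theorems also hold, with the same proofs, when $G_2=\xi$ is independent of $G_1$. In that
case the term $\psi$ and the condition $\alpha+2\beta<4$ are dropped. Without features,
$\ALG/\sqrt{\alpha+2\beta}=2\sqrt2/3$.

The converse is not specific to Gaussian weights. For unweighted graphs let $O(\pi)$ be the
number of edges of $G_1$ that $\pi$ maps to edges of $G_2$. Stability is defined as before, with
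$G_2^s$ obtained by resampling each potential edge with probability $1-e^{-s}$.
Lemma~\ref{lem:lowdeg} remains valid.

\begin{theorem}[Erd\H{o}s--R\'enyi graphs]\label{thm:er}
Let $G_1,G_2$ be independent samples of $G(n,p)$, where $p\le\frac12$ and
$p/\sqrt{\log n/n}\to\infty$. For every $\epsilon>0$ and every stable algorithm whose output is a
permutation $\hat\pi$, with high probability
\[
O(\hat\pi)\le\binom n2p^2+\Big(\frac{2\sqrt2}3+\epsilon\Big)\,p(1-p)\sqrt{n^3\log n}.
\]
\end{theorem}

These results bound the score reached by a class of algorithms. They do not show that recovering
$\pi^*$ is hard when $\alpha+2\beta>4$, and they do not apply to every polynomial-time algorithm.

\subsection{Related Work}

\paragraph{Attributed graph alignment}
The statistical thresholds of the model were studied in~\cite{HTY,YG}, extending the featureless
case~\cite{WXY}. Without features, recovery is possible in polynomial time at any constant
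correlation~\cite{DL}, and low-degree tests fail to detect a vanishing
correlation~\cite{DDL}. Convex relaxations are analyzed in~\cite{MVVW}. These works concern
recovery and detection, and do not determine which likelihood values can be reached.

\paragraph{Alignment as an optimization problem}
The closest earlier work is that of Du, Gong and Huang~\cite{DGH} on independent
Erd\H{o}s--R\'enyi graphs. They showed that $p=\sqrt{\log n/n}$ separates a sparse regime with
approximation schemes (see also~\cite{DDG}) from a dense regime. In the dense regime they proved
that a greedy algorithm attains a fraction $2\sqrt2/3$ of the optimal centered overlap, and that
no \emph{online} algorithm does better. An online algorithm matches vertices one at a time,
irrevocably, and without seeing the rest of the first graph. The constant in
Theorem~\ref{thm:er} and the idea of our algorithm are theirs. To our knowledge, the sharp
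converse was not known for low-degree or stable algorithms, which see the entire input.

\paragraph{Other random optimization problems}
Lower bounds for stable algorithms originate with the overlap gap
property~\cite{GS,GJW}. From Wein~\cite{Wein} we take the device of marking a checkpoint each
time a moving solution has acquired a fixed amount of new material. From Huang and
Sellke~\cite{HS2} we take the use of positive correlation along a Markov chain, which gives
vanishing success probability at large degree. Thresholds given by an integral, such as $\ALG$,
are usually proved by the branching overlap gap property~\cite{HS1}, which was developed for
algorithms whose overlaps concentrate. Our cores are inspired by the frozen variables of random
constraint satisfaction problems~\cite{AC,Mol}.

\subsection{Our Contribution}

We obtain the exact threshold of stable algorithms for the alignment likelihood, with edges and
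features together, under an optimal stability assumption. The new ingredient is a way to prove a
threshold of integral form along a single path of instances, with no branching and no
concentration of overlaps. A randomized peeling procedure turns any stable algorithm that beats
$\ALG$ into a stable algorithm that finds a \emph{core}. A first moment argument then shows that
cores cannot move.

\section{Algorithmic Thresholds}

View $G_2$ and $\xi$ as vectors with one coordinate for each edge and one block of $d$
coordinates for each vertex. For pairs $w=(u,a)$ and $w'=(v,b)$ of a matching, let $e_{ww'}$ be
the vector with entry $\varphi(\rho)A_{uv}$ at the edge $\{a,b\}$ and zeros elsewhere. Let $e_w$
have $\varphi(r)x_u$ in the block of $a$ and zeros elsewhere. Call $(R,T)$ \emph{admissible} if
$R$ and $T$ are subsets of one matching, and set
\[
U(R,T)=\sum_{w\in R}\ \sum_{w'\in T\setminus\{w\}}e_{ww'},\qquad V(R)=\sum_{w\in R}e_w,\qquad
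v(\sigma)=\tfrac12U(\sigma,\sigma)+V(\sigma).
\]
With $\ipn\cdot\cdot=\ip\cdot\cdot/(n\log n)$ we have $H(\sigma)=\ipn{v(\sigma)}{G_2}$. The
\emph{noise score} is $N_\xi(\sigma)=\ipn{v(\sigma)}\xi$. The vectors $U$ and $V$ have disjoint
supports.

Throughout, $C$ depends only on $\alpha$ and $\beta$. Every $o(1)$ is deterministic and uniform
over the sets involved.

\begin{lemma}\label{lem:gram}
With high probability $G_1$ is \emph{regular}: for all admissible $(R,T)$ and $(R',T')$,
\begin{align*}
\ipn{U(R,T)}{U(R',T')}&=\alpha\big(\mu(R\cap R')\mu(T\cap T')+\mu(R\cap T')\mu(T\cap R')\big)+o(1),\\
\ipn{V(R)}{V(R')}&=\beta\mu(R\cap R')+o(1).
\end{align*}
In particular, $\ipn{v(\sigma)}{v(\sigma')}=\psi(\mu(\sigma\cap\sigma'))+o(1)$.
\end{lemma}

\begin{lemma}\label{lem:unif}
Let $G_1$ be regular and $s\to0$. With high probability the following hold for all admissible
$(R,T)$ and for $\chi\in\{\xi,\xi_s\}$:
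\begin{gather}
|\ipn{U(R,T)}\chi|\le C\sqrt{\mu(R\cup T)\mu(R)\mu(T)}+o(1),\qquad
|\ipn{V(R)}\chi|\le C\mu(R)+o(1),\label{eq:unif}\\
|\ipn{U(R,T)}{\xi-\xi_s}|+|\ipn{V(R)}{\xi-\xi_s}|=o(1).\label{eq:small}
\end{gather}
\end{lemma}

Given $(G_1,\pi^*)$, the mean of $G_2$ is
$\frac12(1-\rho^2)U(\pi^*,\pi^*)+(1-r^2)V(\pi^*)$. Since $\rho,r\to0$, the two lemmas show that
with high probability, for all matchings $\sigma$,
\begin{equation}\label{eq:decomp}
H(\sigma)=N_\xi(\sigma)+\psi\big(\mu(\sigma\cap\pi^*)\big)+o(1).
\end{equation}

\subsection{Possibility Results}

The first proposition shows that good alignments exist. The second shows that they can be found
by an algorithm that only narrowly fails to be stable.

\begin{proposition}\label{prop:opt}
For every $\epsilon>0$, with high probability
$\max_\pi N_\xi(\pi)\ge\sqrt{\alpha+2\beta}-\epsilon$.
\end{proposition}

\begin{proposition}\label{prop:gibbs}
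Let $\epsilon>0$ and $s\,n\log n\to0$. There is an algorithm whose outputs on $(G_1,G_2)$ and
$(G_1,G_2^s)$ coincide with high probability, and whose score is at least
$\max_\pi H(\pi)-\epsilon$ with high probability.
\end{proposition}

The efficient algorithm that attains $\ALG$ is given in Section~\ref{sec:alg}.

\subsection{Impossibility Results}

By~\eqref{eq:decomp}, it suffices to bound the noise score of a stable algorithm. The
\emph{field} of a pair $w\in\sigma$ is its contribution to that score,
\[
h_\xi(w,\sigma)=n\,\ipn{V(\{w\})+U(\{w\},\sigma)}\xi .
\]
If $\mu(\sigma)=q$, then $\theta(q)$ is the largest field that one expects among $n$ fresh
candidates for a new pair. A core is a matching in which almost every pair does better than this.

\begin{definition}[Core]
A matching $\sigma$ is an \emph{$(\eta,\zeta)$-core} for $\xi$ if $N_\xi(\sigma)\ge\eta$, and
$h_\xi(w,\sigma)\ge\theta(\mu(\sigma))+\eta$ for all but at most $\zeta n$ pairs $w\in\sigma$.
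\end{definition}

Suppose that we repeatedly delete pairs whose field is below about $\theta(\mu(\sigma))$. The
total loss of score is at most about $\int_0^1\theta=\ALG$, so a matching above the threshold
cannot be deleted entirely. What remains is a core. The next proposition says that the deletions
can be carried out stably. The procedure $\cB$ is used only in the proof, and it may read $\xi$.

\begin{proposition}[Stable peeling]\label{prop:peel}
Let $\eta,\zeta,p_0\in(0,1)$. Let $\cA$ satisfy~\eqref{eq:stable} with $s\to0$, and suppose that
its output has $N_\xi\ge\ALG+4\eta$ with probability at least $p_0$. Then there is a matching
$\cB(\xi,\bar\omega)$, where $\bar\omega$ is independent of $\xi$ and includes $(G_1,\pi^*)$,
such that $\E|\cB(\xi,\bar\omega)\sd\cB(\xi_s,\bar\omega)|=o(n)$ and, for large $n$,
$\cB(\xi,\bar\omega)$ is an $(\eta,\zeta)$-core for $\xi$ with probability at least $p_0/2$.
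\end{proposition}

Let $(\xi_t)_{t\ge0}$ be the stationary Ornstein--Uhlenbeck process, so that $(\xi_0,\xi_s)$ has
the law of $(\xi,\xi_s)$. A core that follows this process must keep acquiring new pairs. Each
new pair can be chosen in about $n$ ways, but it has a large enough field only with probability
$n^{-1-\Omega(1)}$. The deficit accumulates, and this gives the following result.

\begin{proposition}[Cores cannot move]\label{prop:frozen}
For every $\eta\in(0,1)$ there are $\zeta\in(0,1)$ and an integer $M$ with the following property.
Let $G_1$ be regular, $(n\log n)^{-1}\le s\le1$ and $m=2M\lceil1/s\rceil$. For large $n$, with
probability at least $1-e^{-\frac12n\log n}$ there are no matchings $\sigma^0,\dots,\sigma^m$ such
that each $\sigma^j$ is an $(\eta,\zeta)$-core for $\xi_{js}$ and
$|\sigma^j\sd\sigma^{j+1}|\le\zeta n$ for all $j<m$.
\end{proposition}

A stable procedure that finds cores with constant probability produces such a sequence with
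probability at least $e^{-O(m)}$. Since $m=o(n\log n)$, the two propositions together give the
converse in Theorem~\ref{thm:main}.

\section{Staged Greedy Alignment}\label{sec:alg}

The greedy rule of~\cite{DGH} matches one vertex at a time, so an early change may propagate
through all later steps. To obtain stability we use a bounded number of stages, random
thresholds, and random orders.

\begin{algo}\label{alg:greedy}
The parameters are an integer $L$ and a number $\eta>0$. Split $[n]$ into intervals
$I_1,\dots,I_L$ whose sizes differ by at most one. Let $\sigma_1=\{(u,u):u\in I_1\}$. For
$t=2,\dots,L$:
\begin{enumerate}
\item For $u,a\in I_t$ compute
\[
g_t(u,a)=\frac1{\log n}\Big(\varphi(r)\ip{x_u}{y_a}
+\varphi(\rho)\sum_{(v,b)\in\sigma_{t-1}}A_{uv}B_{ab}\Big).
\]
\item Put $\theta_t=\theta((t-1)/L)$, draw $\kappa_t$ uniformly from $[\eta,2\eta]$, and let
$\Gamma_t=\{(u,a):g_t(u,a)\ge\theta_t-\kappa_t\}$.
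\item Scan $I_t\times I_t$ in uniformly random order, and add a pair of $\Gamma_t$ to $M_t$
whenever both its endpoints are free. Set $\sigma_t=\sigma_{t-1}\cup M_t$.
\end{enumerate}
Complete $\sigma_L$ arbitrarily to a permutation and return it.
\end{algo}

\paragraph{Time complexity}
Computing the values $g_t$ takes $O(n^3+n^2d)$ operations, which dominates the other steps.

\begin{proposition}\label{prop:greedy}
For every $\epsilon>0$ there are $L$ and $\eta$ for which Algorithm~\ref{alg:greedy}
satisfies~\eqref{eq:stable} with $s=1/n$ and has score at least $\ALG-\epsilon$ with high
probability.
\end{proposition}

\section{Discussions and Future Directions}

We found the largest likelihood that stable algorithms can reach in attributed network alignment
without finding part of the truth. Three questions remain.
\begin{itemize}
\item \emph{Recovery.} When $\alpha+2\beta>4$, Theorem~\ref{thm:main} allows a stable algorithm
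to find $\pi^*$. Our argument does not exclude this, because the planted matching stays fixed
while the noise is resampled.
\item \emph{Particular heuristics.} Theorem~\ref{thm:main} applies to QPAlign in any parameter
range where its rounded output satisfies~\eqref{eq:stable}. We have not determined that range.
\item \emph{Other problems.} The proof mainly uses the fact that a pair costs $\log n$ nats of
entropy, so that choosing subsets of a given solution is essentially free. The largest average
submatrix problem~\cite{GL} has a similar structure, and the method may apply to it.
\end{itemize}

\appendix

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{thm:main}}

The first claim is Proposition~\ref{prop:greedy}. By~\eqref{eq:decomp}, the converse follows from
\begin{equation}\label{eq:goal}
\PP\big[N_\xi(\hat\sigma)\ge\ALG+4\eta\big]=o(1)\qquad\text{for every }\eta\in(0,1).
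\end{equation}
Suppose instead that this probability is at least $p_0>0$ along a subsequence, to which we
restrict.

Expand the indicator vector of $\hat\sigma$ in Hermite polynomials of $\xi$, with components
$f_k$ of degree $k$. The left side of~\eqref{eq:stable} equals
$2\sum_k(1-e^{-ks})\E\|f_k\|^2$, which increases with $s$. We may therefore replace $s$ by
$\min(s,1/n)$ and assume that $s\to0$.

Take $\zeta,M,m$ from Proposition~\ref{prop:frozen} and $\cB$ from Proposition~\ref{prop:peel}.
For fixed $\bar\omega$, let $\cG$ be the set of $\xi$ for which $\cB(\xi,\bar\omega)$ is an
$(\eta,\zeta)$-core. If $G_1$ is not regular, let $\cG=\emptyset$. Define an operator on $L^2$ of
the law of $\xi$ by
\[
(\mathcal Kf)(\xi)=\one_\cG(\xi)\,\E\Big[\one_\cG(\xi_s)\,
\one\big\{|\cB(\xi,\bar\omega)\sd\cB(\xi_s,\bar\omega)|\le\zeta n\big\}\,f(\xi_s)\ \Big|\ \xi\Big].
\]
It is self-adjoint, because $(\xi,\xi_s)$ is exchangeable. The two vectors $\xi,\xi_s$ are
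conditionally independent and identically distributed given $\xi_{s/2}$, so
$\PP[\xi,\xi_s\in\cG\mid\bar\omega]\ge\PP[\xi\in\cG\mid\bar\omega]^2$. By Jensen's and Markov's
inequalities,
\[
\E_{\bar\omega}\ip1{\mathcal K1}\ge(p_0/2-o(1))^2-o(1)\ge p_0^2/8 .
\]
Consider the event that $G_1$ is regular and that the matchings
$\sigma^j=\cB(\xi_{js},\bar\omega)$, $0\le j\le m$, form a sequence as in
Proposition~\ref{prop:frozen}. By the Markov property its probability is
$\E_{\bar\omega}\ip1{\mathcal K^m1}$. Since $m$ is even, Jensen's inequality applies first to the
spectral measure of $\mathcal K$ and then to $\bar\omega$. It gives
\[
\E_{\bar\omega}\ip1{\mathcal K^m1}\ge\big(\E_{\bar\omega}\ip1{\mathcal K1}\big)^m
\ge(p_0^2/8)^m=e^{-o(n\log n)} .
\]
This contradicts Proposition~\ref{prop:frozen} and proves~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

The bound in part 1 follows from Proposition~\ref{prop:opt} and~\eqref{eq:decomp}, since
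$\psi\ge0$. Strict concavity of the square root gives
$\ALG<(\int_0^1\theta^2)^{1/2}=\sqrt{\alpha+2\beta}$.

For part 2 we use~\cite[Theorem 3]{YG}. It states that if $d=\omega(\log n)$ and
$\frac{n\rho^2}{1-\rho^2}+\frac{2dr^2}{1-r^2}\le4(1-c)\log n$ for a constant $c>0$, then for every
$\delta>0$, every estimator has overlap at most $\delta$ with high probability. This applies when
$\alpha+2\beta<4$. After completing $\hat\sigma$ to a permutation, we get
$\mu(\hat\sigma\cap\pi^*)\to0$ in probability, and Theorem~\ref{thm:main} gives the claim.

Part 3 is Proposition~\ref{prop:gibbs}. \qed

\subsection{Proof of Theorem~\ref{thm:er}}

Let $A$ and $\xi$ be the adjacency matrices of $G_1$ and $G_2$, standardized to have entries of
mean zero and variance one. Take $\alpha=1$ and $\beta=0$, omit the features, and replace
$\varphi(\rho)$ by $\sqrt{\log n/n}$. Then $\ALG=2\sqrt2/3$. The edge counts of the two graphs
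have standard deviation $O(n)$, so with high probability, for all $\pi$,
\[
O(\pi)=\binom n2p^2+p(1-p)\sqrt{n^3\log n}\,\big(N_\xi(\pi)+o(1)\big).
\]
It remains to prove~\eqref{eq:goal}. Let $(\xi_t)$ be the process in which each entry is
resampled at rate one. This process is stationary and reversible, and
$\E\,\xi_t\xi_{t'}^\top=e^{-|t-t'|}I$. Its semigroup multiplies multilinear polynomials that are
homogeneous of degree $k$ by $e^{-ks}$. Apart from these facts, the proof of~\eqref{eq:goal} uses
the distributions only through Lemmas~\ref{lem:gram} and~\ref{lem:tail}. Both are proved below in
the present setting as well. \qed

\section{Proof of Propositions}

\subsection{Proof of Proposition~\ref{prop:opt}}

Fix a regular $G_1$. Let $W_{ua}$ be independent standard normals, and set
\[
N'(\pi)=\frac{\sqrt{\psi(1)}}{n\sqrt{\log n}}\sum_uW_{u\pi(u)} .
\]
Choosing the best available column in each row in turn gives
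$\E\max N'\ge\sqrt{2\psi(1)}-o(1)$. If $\mu(\pi\cap\pi')=q$, then Lemma~\ref{lem:gram} and the
inequality $\psi(q)\le q\psi(1)$ give
\[
\E\big(N_\xi(\pi)-N_\xi(\pi')\big)^2=\frac{2\psi(1)-2\psi(q)+o(1)}{n\log n}
\ge\E\big(N'(\pi)-N'(\pi')\big)^2-\frac{o(1)}{n\log n}.
\]
Add to each $N_\xi(\pi)$ an independent normal variable whose variance $o(1/(n\log n))$ absorbs
the last term. This changes the expected maximum by $o(1)$, because $\log n!\le n\log n$. The
Sudakov--Fernique inequality now gives
$\E\max N_\xi\ge\sqrt{2\psi(1)}-o(1)=\sqrt{\alpha+2\beta}-o(1)$. Gaussian concentration finishes
the proof. \qed

\subsection{Proof of Proposition~\ref{prop:gibbs}}

Let $b=2/\epsilon$. The algorithm samples from the distribution
$\nu(\pi)\propto\exp(b\,n\log n\,H(\pi))$, using the correlated sampling of
Lemma~\ref{lem:cited}(b). Permutations with score below $\max H-\epsilon$ have total mass at most
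$n!\,e^{-2n\log n}=o(1)$.

The corresponding distribution for $G_2^s$ is proportional to $\nu(\pi)e^{\Delta(\pi)}$, where
$\Delta(\pi)=b\ip{v(\pi)}{G_2^s-G_2}$. Condition on $(G_1,\pi^*,\xi)$, with $G_1$ regular and with
\eqref{eq:unif} holding for $\xi$. Then $\Delta(\pi)$ is Gaussian, and both its mean and its
variance are $O(s\,n\log n)=o(1)$, uniformly in $\pi$. Hence
$\E\sum_\pi\nu(\pi)|e^{\Delta(\pi)}-1|=o(1)$. The sum bounds the total variation distance between
the two distributions, so the two samples coincide with high probability. \qed

\subsection{Proof of Proposition~\ref{prop:peel}}

Let $L$ and $J$ be large constants, fixed below. Split $[n]$ into $L$ intervals of size at most
$2n/L$. Start from the output $\sigma_0$ of $\cA$. In round $t=0,\dots,J-1$, draw a uniform
interval and an independent $\kappa_t$ uniform on $[\eta,2\eta]$. Let $R_t$ be the set of pairs
$w=(u,a)\in\sigma_t$ such that $u$ lies in the chosen interval and
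\begin{equation}\label{eq:test}
h_\xi(w,\sigma_t)<\theta(\mu(\sigma_t))+\kappa_t .
\end{equation}
Set $\sigma_{t+1}=\sigma_t\setminus R_t$. The output of $\cB$ is $\sigma_\tau$, where $\tau$ is
uniform on $\{0,\dots,J-1\}$. The seed $\bar\omega$ consists of $(G_1,\pi^*,\omega)$, the
intervals, the offsets $\kappa_t$, and $\tau$.

Let $\mathcal E$ be the event that $G_1$ is regular and the bounds of Lemma~\ref{lem:unif} hold.
It has probability $1-o(1)$ and is independent of the intervals, the offsets and $\tau$. We will
use the inequality $|\theta(q)-\theta(q')|\le\sqrt{2\alpha|q-q'|}$.

\paragraph{The score stays positive.}
The vector $U(R_t,\sigma_t)$ counts the edges inside $R_t$ twice, so
\[
N_\xi(\sigma_t)-N_\xi(\sigma_{t+1})
=\frac1n\sum_{w\in R_t}h_\xi(w,\sigma_t)-\tfrac12\ipn{U(R_t,R_t)}\xi .
\]
On $\mathcal E$, by~\eqref{eq:test} and~\eqref{eq:unif}, this is at most
\[
\int_{\mu(\sigma_{t+1})}^{\mu(\sigma_t)}\theta(q)\,dq+2\eta\,\mu(R_t)+C\mu(R_t)^{3/2}+o(1).
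\]
We have $\mu(R_t)\le2/L$ and $\sum_t\mu(R_t)\le1$. Summing over the rounds gives
\[
N_\xi(\sigma_\tau)\ge N_\xi(\sigma_0)-\ALG-2\eta-C\sqrt{2/L}-o(1).
\]
Fix $L$ with $C\sqrt{2/L}\le\eta/2$. For large $n$, on $\mathcal E$, the assumption
$N_\xi(\sigma_0)\ge\ALG+4\eta$ then implies $N_\xi(\sigma_\tau)\ge\eta$.

\paragraph{Few weak pairs remain.}
Let $W_t=\{w\in\sigma_t:h_\xi(w,\sigma_t)<\theta(\mu(\sigma_t))+\eta\}$. Each pair of $W_t$ is
removed in round $t$ with conditional probability $1/L$. Hence
$\sum_t\E\mu(W_t)\le L\sum_t\E\mu(R_t)\le L$, and so $\PP[\mu(W_\tau)>\zeta]\le L/(J\zeta)$. Fix
$J\ge4L/(\zeta p_0)$. Then $\sigma_\tau$ is an $(\eta,\zeta)$-core with probability at least
$p_0-p_0/4-o(1)\ge p_0/2$.

\paragraph{Stability.}
Let $\sigma_t'$ be the run on $\xi_s$ with the same $\bar\omega$. Put
$\delta_t=\mu(\sigma_t\sd\sigma_t')$ and $S=\sigma_t\cap\sigma_t'$. For $w\in S$, put
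$D_w=h_\xi(w,\sigma_t)-h_{\xi_s}(w,\sigma_t')$. For every $R\subset S$,
\[
\frac1n\sum_{w\in R}D_w=\ipn{V(R)+U(R,S)}{\xi-\xi_s}
+\ipn{U(R,\sigma_t\setminus S)}\xi-\ipn{U(R,\sigma_t'\setminus S)}{\xi_s}.
\]
On $\mathcal E$, the right side has absolute value at most $C\sqrt{\delta_t}+o(1)$. Apply this to
the set where $D_w>0$ and to the set where $D_w<0$. It gives
$\frac1n\sum_{w\in S}|D_w|\le C\sqrt{\delta_t}+o(1)$.

The offset $\kappa_t$ is independent of the past. So the test~\eqref{eq:test} has different
outcomes for $w$ in the two runs with conditional probability at most
$(|D_w|+\sqrt{2\alpha\delta_t})/\eta$. Therefore
\[
\E\delta_{t+1}\le\E\delta_t+\frac C\eta\sqrt{\E\delta_t}+o(1).
\]
Since $\E\delta_0=o(1)$ and $J$ is a constant, $\E\delta_\tau=o(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:frozen}}

Let $\Psi=\psi(1)+1$. Choose the constants in the following order:
\begin{gather*}
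\gamma=\min\Big\{\frac{\eta^2}{8\alpha},\frac{\eta^2}{28\Psi}\Big\},\qquad
1+2c=\frac{\theta(1)^2+\eta^2}{\theta(1)^2+\eta^2/2},\qquad
\zeta=\frac{c\gamma}{2+2c},\\
K=\Big\lceil\frac2{c\gamma}\Big\rceil,\qquad
M=\Big\lceil\frac{14\Psi}{\eta^2}\,(3+4K\gamma)\Big\rceil .
\end{gather*}
Note that $\zeta\le\gamma$.

Suppose that $\sigma^0,\dots,\sigma^m$ is a sequence as in the statement. Put $j_0=0$ and
$\cU_0=\sigma^0$. Given $j_{k-1}$ and $\cU_{k-1}$, let the $k$th \emph{checkpoint} $j_k$ be the
first $j>j_{k-1}$ with $|\sigma^j\setminus\cU_{k-1}|\ge\gamma n$, if there is one. Set
\[
\sigma_k=\sigma^{j_k},\qquad R_k=\sigma_k\setminus\cU_{k-1},\qquad\cU_k=\cU_{k-1}\cup R_k .
\]
Consecutive matchings differ in at most $\zeta n$ pairs, so
$\gamma\le\mu(R_k)\le\gamma+\zeta$. We bound the probabilities of two cases.

\paragraph{Case 1: there are at least $K$ checkpoints.}
Put $\theta_k=\theta(\mu(\sigma_k))$. Let $R_k'$ be the set of $w\in R_k$ with
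$h_{\xi_{j_ks}}(w,\sigma_k)\ge\theta_k+\eta$, and put $\mu_k=\mu(R_k')$. Then
$\gamma-\zeta\le\mu_k\le2\gamma$. We take a union bound over the data
\[
\sigma^0,\qquad(j_k,R_k,\sigma_k,R_k')_{1\le k\le K}.
\]
There are at most $(n+1)^n$ choices of $\sigma^0$ and $(m+1)^K=n^{O(1)}$ choices of the times.
Each $R_k$ is a matching, so it has at most $2^nn^{(\gamma+\zeta)n}$ choices. The sets $\sigma_k$
and $R_k'$ are subsets of $\cU_K$, which has size $O(n)$, so together they have $e^{O(n)}$
choices. The number of possible data is thus at most
\begin{equation}\label{eq:count}
\exp\Big(\big(1+K(\gamma+\zeta)+o(1)\big)\,n\log n\Big).
\end{equation}

Fix the data and let $F_k=V(R_k')+U(R_k',\sigma_k)$. For $k<l$ we have
$R_k'\subset\sigma_k\subset\cU_{l-1}$, and $\cU_{l-1}$ is disjoint from $R_l'$. So
Lemma~\ref{lem:gram} gives $\ipn{F_k}{F_l}=o(1)$. It also gives
\[
\ipn{F_k}{F_k}=\mu_k\big(\beta+\alpha\mu(\sigma_k)+\alpha\mu_k\big)+o(1)\le\mu_kv_k+o(1),
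\qquad v_k=\theta_k^2/2+2\alpha\gamma .
\]
Define
\[
\lambda_k=\frac{\theta_k+\eta}{v_k},\qquad
X=\sum_{k=1}^K\lambda_k\ip{F_k}{\xi_{j_ks}},\qquad
Q=\sum_{k=1}^K\frac{\mu_k(\theta_k+\eta)^2}{v_k}.
\]
The $\lambda_k$ are bounded by a constant, and $\Var X\le(Q+o(1))n\log n$. If the data arise from
a sequence of cores, then $\ipn{F_k}{\xi_{j_ks}}\ge\mu_k(\theta_k+\eta)$ for every $k$, and hence
$X\ge Q\,n\log n$. By Lemma~\ref{lem:tail}, this has probability at most
$\exp(-(Q/2-o(1))n\log n)$. Since $4\alpha\gamma\le\eta^2/2$ and $\theta_k\le\theta(1)$,
\[
\frac Q2\ge\sum_{k=1}^K\mu_k\,\frac{\theta_k^2+\eta^2}{\theta_k^2+\eta^2/2}
\ge K(\gamma-\zeta)(1+2c).
\]
The choice of $\zeta$ gives $(\gamma-\zeta)(1+2c)-(\gamma+\zeta)=c\gamma$, and $Kc\gamma\ge2$.
Together with~\eqref{eq:count}, this shows that Case 1 has probability at most
$\exp(-(1-o(1))n\log n)$.

\paragraph{Case 2: there are fewer than $K$ checkpoints.}
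Let $\cU$ be the last of the sets $\cU_k$. Then $|\cU|\le(1+2K\gamma)n$, and every $\sigma^j$ has
fewer than $\gamma n$ pairs outside $\cU$. Consider the $M$ indices $i\lceil1/s\rceil$ for
$1\le i\le M$. Let $\tilde\sigma_i$ and $t_i$ be the corresponding matchings and times. The times
are at least one apart.

There are at most $(n^2+1)^{(1+2K\gamma)n}$ choices of $\cU$. Given $\cU$, each $\tilde\sigma_i$
has at most $2^{|\cU|}(n^2+1)^{\gamma n}$ choices. The total number of choices is at most
\[
\exp\Big(\big(2+4K\gamma+2\gamma M+o(1)\big)\,n\log n\Big).
\]
For fixed choices, let $X=\sum_i\ip{v(\tilde\sigma_i)}{\xi_{t_i}}$. By Lemma~\ref{lem:gram},
\[
\Var X\le\Psi\,n\log n\sum_{i,l}e^{-|i-l|}\le3M\Psi\,n\log n .
\]
If the matchings are cores, then $X\ge M\eta\,n\log n$. By Lemma~\ref{lem:tail}, this has
probability at most $\exp(-M\eta^2n\log n/(7\Psi))$ for large $n$. We have
$2\gamma\le\eta^2/(14\Psi)$ and $M\eta^2/(14\Psi)\ge3+4K\gamma$. So Case 2 also has probability
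at most $\exp(-(1-o(1))n\log n)$. \qed

\subsection{Proof of Proposition~\ref{prop:greedy}}

Fix $L$, and then take $\eta<\theta_2/4$ small in terms of $L$. Let
$I_{<t}=I_1\cup\dots\cup I_{t-1}$. Standard Gaussian tail bounds show that, with high
probability, $G_1$ is regular and satisfies, for all $u,u'$ and $t$,
\begin{gather*}
\|A\|_{\mathrm{op}}\le3\sqrt n,\qquad\max_{u,v}|A_{uv}|\le3\sqrt{\log n},\qquad
\sum_vA_{uv}^4\le4n,\\
\sum_{v\in I_{<t}}A_{uv}A_{u'v}=|I_{<t}|\one\{u=u'\}+o(n),\qquad
\ip{x_u}{x_{u'}}=d\big(\one\{u=u'\}+o(1)\big).
\end{gather*}
Fix such a $G_1$, and fix $\pi^*$.

Run the algorithm on $G_2$ and on $G_2^s$ with the same seed, and mark the second run with
primes. Put $\delta_t=\mu(\sigma_t\sd\sigma_t')$. We show by induction on $t$ that, with high
probability, both runs leave only $o(n)$ vertices of $I_1\cup\dots\cup I_t$ unmatched, and
$\delta_t\le n^{-4^{-t}}$. This is clear for $t=1$. For the inductive step, condition on
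everything used in the earlier stages of both runs. The noise coordinates $(Z_{ab})_{b\in I_{<t}}$
and $z_a$, for $a\in I_t$, have not been used, and they are independent over $a$.

\paragraph{The law of $g_t$.}
Write $g_t(u,a)=\bar g(u,a)+\tilde g(u,a)$, where $\bar g$ is the conditional mean. The columns
$\tilde g(\cdot,a)$ are independent centered Gaussian vectors. By the Cauchy--Schwarz inequality
and the fourth moment bound, the $o(n)$ unmatched vertices change
$\sum_vA_{uv}A_{u'v}$ by $o(n)$. Hence
\begin{equation}\label{eq:cov}
\E\,\tilde g(u,a)\tilde g(u',a)=\frac{\frac12\theta_t^2\one\{u=u'\}+o(1)}{\log n}.
\end{equation}
Write $a_*=(\pi^*)^{-1}(a)$. Let $f\in\mathbb R^n$ have $f_v=A_{a_*b_*}$ for
$(v,b)\in\sigma_{t-1}$, and zeros elsewhere. Then
\[
|\bar g(u,a)|\le\frac\alpha n|(Af)_u|+\beta\one\{u=a_*\}+o(1),\qquad\|Af\|^2\le81n^2 .
\]
So for each $a$, all but $O(\eta^{-2})$ vertices $u$ have $|\bar g(u,a)|\le\eta/4$.

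\paragraph{The matching $M_t$ is almost perfect.}
Fix $\zeta>0$, and fix sets $S,S'\subset I_t$ of size at least $\zeta n$. Let $a\in S'$.
By~\eqref{eq:cov} and the Sudakov--Fernique inequality, the maximum of $\tilde g(u,a)$ over those
$u\in S$ with $|\bar g(u,a)|\le\eta/4$ has mean at least $\theta_t-o(1)$. By Gaussian
concentration, this maximum is below $\theta_t-\eta/2$ with probability at most $n^{-c}$, where
$c=c(\eta)>0$. Independence over $a$ gives
\[
\PP\big[\Gamma_t\cap(S\times S')=\emptyset\big]\le n^{-c\zeta n}.
\]
There are at most $4^n$ choices of $(S,S')$. So with high probability $\Gamma_t$ meets every such
rectangle, and the maximal matching $M_t$ leaves fewer than $\zeta n$ rows unmatched. As $\zeta$
is arbitrary, $\mu(M_t)=1/L-o(1)$ with high probability. The same holds for $M_t'$.

\paragraph{Stability.}
The difference $g_t(u,a)-g_t'(u,a)$ is conditionally Gaussian. By the bounds on $G_1$, its mean is
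at most $C\delta_{t-1}\log n$ in absolute value, and its variance is at most
$C(s+\delta_{t-1})$. So with high probability all these differences are at most
\[
\Delta=C\sqrt{s+\delta_{t-1}}\,\log n=o(1)
\]
in absolute value. By~\eqref{eq:cov} and the bound on $\bar g$, the expected number of pairs with
$g_t(u,a)\ge\theta_t-3\eta$ is at most
\[
O(n\eta^{-2})+n^2\exp\Big(-\frac{(\theta_t-4\eta)^2}{\theta_t^2+o(1)}\log n\Big)\le n^{1+C_L\eta},
\]
where $C_L$ depends only on $\alpha,\beta,L$. Only these pairs can lie in
$\Gamma_t\sd\Gamma_t'$, and each does so with probability at most $2\Delta/\eta$ over $\kappa_t$.
Apply Lemma~\ref{lem:cited}(a) to one pair at a time, and then Markov's inequality. With high
probability,
\[
\delta_t\le\delta_{t-1}+n^{(C_L+1)\eta}\sqrt{s+\delta_{t-1}} .
\]
If $(C_L+1)\eta<4^{-L}/2$, the right side is at most $n^{-4^{-t}}$. This completes the induction.
The final completion adds only $o(n)$ pairs, so~\eqref{eq:stable} holds.

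\paragraph{The score.}
We have
\[
H(\sigma_L)=H(\sigma_1)+\sum_{t=2}^L\Big(\frac1n\sum_{(u,a)\in M_t}g_t(u,a)
+\tfrac12\ipn{U(M_t,M_t)}{G_2}\Big).
\]
By Lemma~\ref{lem:gram}, the mean of $G_2$ contributes at least $-o(1)$ to $H(\sigma_1)$ and to
each inner product. By~\eqref{eq:unif}, the noise contributes at least $-C/L-o(1)$ to
$H(\sigma_1)$, and at least $-CL^{-3/2}-o(1)$ to each inner product. Hence
\[
H(\sigma_L)\ge\frac1L\sum_{t=2}^L\theta_t-2\eta-\frac C{\sqrt L}-o(1)
\ge\ALG-2\eta-\frac C{\sqrt L}-o(1).
\]
By~\eqref{eq:decomp} and~\eqref{eq:unif}, adding $o(n)$ pairs changes the score by $o(1)$. Take
$L$ large and then $\eta$ small. \qed

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:lowdeg}}

Let $F'=F(G_1,G_2^s,\omega)$. Given $(G_1,\pi^*,\omega)$, the matrix $F$ has degree at most $D$ in
$\xi$. Hence $\E\|F-F'\|_F^2\le2sD\Lambda n$.

An entry is selected in exactly one of the two matrices with probability at most
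$2|F_{ua}-F'_{ua}|$, and only if $\max(F_{ua},F'_{ua})\ge\frac14$. The expected number of entries
that satisfy the last condition is at most $32\Lambda n$. By the Cauchy--Schwarz inequality, the
two selections differ in at most $16\Lambda n\sqrt{sD}$ entries in expectation. Adding or removing
one selected entry changes the rounded matching in at most three pairs. So the left side
of~\eqref{eq:stable} is at most $48\Lambda n\sqrt{sD}$. Take $s=(D\Lambda^2n\log n)^{-1/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:gram}}

Since $d/\log n\to\infty$, with high probability
$\ip{x_u}{x_{u'}}=d(\one\{u=u'\}+o(1))$ for all $u,u'$. This gives the formula for $V$.

For $U$, fix the four sets. We can write
\[
\ip{U(R,T)}{U(R',T')}=\varphi(\rho)^2\sum_fc_fc_f'\,A_{e(f)}A_{e'(f)} .
\]
Here $f$ runs over the edges of $G_2$ covered by both vectors, and $c_f,c_f'\in\{1,2\}$. The edges
$e(f)$ and $e'(f)$ of $G_1$ are the preimages of $f$ under the two matchings.

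A term has nonzero mean only if $e(f)=e'(f)$. In that case the two matchings either agree at both
endpoints of $f$ or exchange them, and an exchange occurs for at most $n/2$ edges $f$. So the sum
has mean
\[
|R\cap R'|\,|T\cap T'|+|R\cap T'|\,|T\cap R'|+O(n).
\]

Each entry of $A$ occurs in at most two terms. The terms can therefore be split into three classes
of independent variables. By Bernstein's inequality, for $\delta\le1$ the sum deviates from its
mean by more than $\delta n^2$ with probability at most $6\exp(-c\delta^2n^2)$, where $c>0$ is
universal. In the Erd\H{o}s--R\'enyi case each term has size and variance $O(1/p)$, and the bound
becomes $6\exp(-c\delta^2n^2p)$. There are at most $(4^nn!)^2$ choices of the four sets, and
$np/\log n\to\infty$. So the union bound succeeds in both cases for some $\delta\to0$. Finally,
$\varphi(\rho)^2=\alpha\log n/n$. \qed

\subsection{Proof of Lemma~\ref{lem:unif}}

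Lemma~\ref{lem:tail} implies that $\PP[|X|\ge\sqrt{2x\Var X}+2b_nx]\le2e^{-x}$ for all $x>0$. For
$k\ge1$ there are at most $(3n^2)^k\le n^{3k}$ admissible $(R,T)$ with $|R\cup T|=k$. Take
$x=5k\log n$ for each of them. The total failure probability is $O(\sum_kn^{-2k})=o(1)$, and
$b_nx=o(n\log n)$.

By Lemma~\ref{lem:gram}, $\Var\ip{U(R,T)}\chi\le(2\alpha\mu(R)\mu(T)+o(1))n\log n$. This gives the
first bound in~\eqref{eq:unif}. The second follows in the same way from
$\Var\ip{V(R)}\chi=(\beta\mu(R)+o(1))n\log n$, with $T=\emptyset$. Replacing $\chi$ by
$\xi-\xi_s$ multiplies these variances by $2(1-e^{-s})=o(1)$, which gives~\eqref{eq:small}. \qed

\section{Auxiliary Results}

The inequalities of Bernstein and of Sudakov--Fernique, and Gaussian concentration, can be found
in~\cite{Ver}.

\begin{lemma}\label{lem:tail}
Fix $G_1$. Let $X=\sum_{k\le K}\lambda_k\ip{F_k}{\xi_{t_k}}$, where $K$ and the $|\lambda_k|$ are
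bounded by constants, and each $F_k$ is a vector $U(R,T)$, a vector $V(R)$, or a sum of the two.
There is a sequence $b_n\to0$, depending only on these constants (and on $p$ in the
Erd\H{o}s--R\'enyi case), such that
\[
\PP[X\ge t]\le\exp\Big(-\frac{t^2}{2(\Var X+b_nt)}\Big)\quad(t>0),\qquad
\Var X=\sum_{k,l}\lambda_k\lambda_l\,e^{-|t_k-t_l|}\ip{F_k}{F_l}.
\]
\end{lemma}

\begin{proof}
The variance formula follows from $\E\,\xi_t\xi_{t'}^\top=e^{-|t-t'|}I$. In the Gaussian model
$X$ is Gaussian, and $b_n=0$ suffices. In the Erd\H{o}s--R\'enyi model $X$ is a sum of independent
centered variables, one for each potential edge of $G_2$. The standardized entries are at most
$p^{-1/2}$ in absolute value, so each of these variables is $O(\sqrt{\log n/n}/p)=o(1)$.
Bernstein's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:cited}
\begin{enumerate}
\item[(a)] Adding one edge to a graph, or deleting one, changes the greedy maximal matching for a
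common uniformly random edge order in $O(1)$ edges in expectation.
\item[(b)] For a finite set $\Omega$, there is a random map $\nu\mapsto S(\nu)$ from distributions
on $\Omega$ to $\Omega$ such that $S(\nu)\sim\nu$ and
$\PP[S(\nu)\ne S(\nu')]\le2\,d_{\mathrm{TV}}(\nu,\nu')$ for all $\nu,\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Censor-Hillel, Haramaty and Karnin~\cite{CHK} proved that inserting or deleting a vertex changes
the random-order greedy maximal independent set in $O(1)$ vertices in expectation. Part (a) is
this result applied to the line graph. Part (b) is the standard correlated sampling lemma;
see~\cite{BGH}.
\end{proof}

\end{document}
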